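\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\newcommand{\lozengeend}{\hfill$\lozenge$}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\title[Factors of $L$-functions in Artin--Schreier--Witt towers]{Irreducible factors of $L$-functions in Artin--Schreier--Witt towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

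The $p$-adic valuations of the zeros of $L$-functions in an Artin--Schreier--Witt tower of curves are well understood, following Liu--Wan and Davis--Wan--Xiao. Much less is known about these zeros as algebraic numbers. The $L$-function of a character of order $p^n$ has degree comparable to $p^n$, and over the relevant $p$-adic field it breaks into factors of bounded degree. In this work we show that its global behaviour is very different. For every tower defined by a polynomial of degree prime to $p$, it has $O(p^{(1-\delta)n})$ irreducible factors over the maximal abelian extension of $\Q$, where $\delta>0$ is explicit and tends to $1/3$ as $p$ grows. The proof rests on a relation between the degree of a Weil number and the base $p$ digits of its slopes. We deduce a power saving for the number of simple isogeny factors of the Jacobians in the tower, and show that these have absolutely simple factors of dimension $\gg g^{(1+\delta)/2}$, where $g$ is the genus.

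\tableofcontents

\section{Introduction}

The Iwasawa theory of geometric $\Z_p$-towers of curves over a finite field began with the study of class groups, as in \cite{MW83} and \cite{GK88}. More recent work has considered the whole zeta function. The basic example is the Artin--Schreier--Witt tower
$$\cdots\to C_2\to C_1\to C_0=\mathbb{P}^1$$
attached to a polynomial $f\in\F_q[x]$ of degree $d$ prime to $p$. A character $\chi$ of order $p^n$ of its Galois group has an $L$-function of degree $dp^{n-1}-1$, and we write $P_\chi\in\Z[\zeta_{p^n}][X]$ for the monic polynomial whose roots are the reciprocal zeros. Davis, Wan and Xiao \cite{DWX16}, building on \cite{LW09}, proved that for large $n$ the slopes of $P_\chi$ form a finite union of arithmetic progressions. Their theorem has been extended to other towers in \cite{KZ18} and \cite{RWXY18}, and it has a counterpart on the eigencurve \cite{LWX17}.

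We study the global question of how $P_\chi$ factors over cyclotomic fields, which governs the decomposition of $\Jac(C_n)$ up to isogeny. This is a function field analogue of Hida's problem on the growth of Hecke fields over $\Q(\mu_{p^\infty})$ \cite{Hid11}. To our knowledge, no bound of smaller order than the trivial $O(p^n)$ was known for the number of factors, for the following reasons.
\begin{itemize}
\item The irreducible factors of $P_\chi$ over $\Q_p(\zeta_{p^n})$ have bounded degree, and they are linear when $d\mid p-1$. Criteria of Eisenstein type therefore give no growth.
\item The generic irreducibility theorems of Chavdarov \cite{Cha97} and Kowalski \cite{Kow06} concern most members of a family over a large finite field. Here $f$ and $q$ are fixed.
\item Serre \cite{Ser97} and Elkies--Howe--Ritzenthaler \cite{EHR14} show that Jacobians of large dimension over a fixed finite field have large simple factors. For $\Jac(C_n)$ the denominators of the slopes already give more, namely a factor of dimension $\gg g(C_n)^{1/2}$. Even this is compatible with $P_\chi$ splitting completely over $\Q(\zeta_{p^n})$.
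\item Stan and Zaharescu \cite{SZ15}, extending an observation of Kedlaya based on \cite{Lox72}, prove that a fixed finite extension of $\Qab$ contains finitely many Weil $q$-numbers up to roots of unity. This is the closest earlier result. It fails once the extension varies, even among quadratic extensions (Remark \ref{rmk_examples}).
\end{itemize}

This work gives a power saving for every $f$ and every $p$. We do not prove that $P_\chi$ is irreducible, or that its number of factors is bounded, and Remark \ref{rmk_limit} explains where the method stops.

In \S\ref{sec_weil} we define a weight $w(\lambda)$, which is large when $(p-1)\lambda$ has many non-zero digits in base $p$. We prove that the valuation of a small cyclotomic integer has small weight. The argument combines Cassels' mean square formula \cite{Cas69} with a theorem of Massey, Costello and Justesen from coding theory \cite{MCJ73}. It leads to a lower bound for degrees, whose simplest case is as follows.

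\begin{thm}[See Theorem \ref{thm_degree}]
Let $\alpha$ be a Weil $q$-number of degree $D$ over $\Qab$. Suppose that the least $p$-adic valuation $\lambda$ of its conjugates over $\Qab$ is attained only once. Then $w(\lambda)\le 2qD^2$.
\end{thm}

In \S\ref{sec_count} we count numbers of small weight. This bounds the number of low degree factors of any polynomial whose roots are small and whose slopes have bounded multiplicity.

In \S\ref{sec_asw} we apply the bound to $P_\chi$. Let $Q$ be the largest power of $p$ not exceeding $\max(1,d-1)$, and put
\begin{equation}\label{eq_delta}
H_p=1+\frac12+\dots+\frac1p,\qquad \delta=\frac{1-\log_pH_p}{1+2Q}>0 .
\end{equation}
If $p\ge d$ then $Q=1$. In particular $\delta\to1/3$ as $p\to\infty$ with $d$ fixed.

\begin{thm}[See Theorem \ref{thm_main}]
If $\chi$ has order $p^n$, then $P_\chi$ has $O_{q,d}(p^{(1-\delta)n})$ irreducible factors over $\Qab$. Moreover, for every $\varepsilon>0$ there is $c>0$ such that all but $O_{q,d,\varepsilon}(p^{\varepsilon n})$ of its roots have degree greater than $p^{cn}$ over $\Qab$.
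\end{thm}

Over prime fields we also obtain a bound that is uniform in $p$. It is already non-trivial at the second layer, where the case $f=x$ is the $L$-function of Heilbronn's sum.

\begin{thm}[See Theorem \ref{thm_uniform}]
Suppose that $q=p\equiv1\bmod d$ and that $\chi$ has order $p^2$, so that $P_\chi$ has degree $dp-1$. Over $\Qab$ it has at most $8d^2D^2$ irreducible factors of degree at most $D$, and at most $4d^{4/3}p^{2/3}$ irreducible factors in total.
\end{thm}

Finally, in \S\ref{sec_jac} we pass to Jacobians. The genus $g_n$ of $C_n$ is comparable to $p^{2n}$.

\begin{thm}[See Theorem \ref{thm_jac}]
Over $\overline{\F}_q$, the Jacobian of $C_n$ has $O_{q,d}\big(g_n^{(1-\delta)/2}\big)$ isogeny classes of simple factors. For large $n$ one of them has dimension $\gg_{q,d}g_n^{(1+\delta)/2}$.
\end{thm}

\section{Slopes and degrees of algebraic integers}\label{sec_weil}

Throughout we fix a prime $p$ and an embedding $\overline{\Q}\subset\overline{\Q}_p$. We write $v$ for the valuation with $v(p)=1$, and $\varphi$ for Euler's function. For $x\in\overline{\Q}$, let $\|x\|$ be the largest absolute value of a complex conjugate of $x$, and let $\mathcal{M}(x)$ be the average of the squares of these absolute values. Clearly $\mathcal{M}(x)\le\|x\|^2$. If $x$ is a non-zero algebraic integer then $\mathcal{M}(x)\ge1$, by the inequality of arithmetic and geometric means.

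\subsection{Digit weights}

The values of $v$ on $(\Qab)^\times$ lie in the group $\mathcal{V}=\frac{1}{p-1}\Z[\frac1p]$.

\begin{defn}
For an integer $i\ge0$ with base $p$ expansion $i=\sum_ji_jp^j$, put
$$W(i)=\prod_j(i_j+1).$$
Any $\lambda\in\mathcal{V}$ can be written as $\lambda=e+i/\varphi(p^n)$ with $n\ge1$, $e\in\Z$ and $0\le i<\varphi(p^n)$. We define its \emph{weight} by $w(\lambda)=W(i)$. This does not depend on $n$, since $W(pi)=W(i)$.
\end{defn}

The next lemma is the weight retaining property of \cite{MCJ73}. We include a proof.

\begin{lem}\label{lem_mcj}
Let $k$ be a field of characteristic $p$, and let $g\in k[t]$ vanish at $t=1$ to order exactly $i$. Then $g$ has at least $W(i)$ non-zero coefficients.
\end{lem}

\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Write $g(t)=\sum_{r=0}^{p-1}t^rg_r(t^p)$, and let $j$ be the least order of vanishing of the $g_r$ at $1$. Let $c_r$ be the coefficient of $(u-1)^j$ in the expansion of $g_r(u)$ at $u=1$, and put $c(t)=\sum_rc_rt^r$. Then
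$$g(t)\equiv(t-1)^{pj}c(t)\pmod{(t-1)^{p(j+1)}}.$$
The polynomial $c$ is non-zero of degree less than $p$, so it vanishes at $1$ to some order $e<p$. Hence $i=pj+e$ and $W(i)=(e+1)W(j)$.

Applying powers of $t\frac{d}{dt}$ to $c$ gives $\sum_rc_rr^l=0$ for $0\le l<e$. The indices $r$ are distinct in $k$, so by Vandermonde's determinant at least $e+1$ of the $c_r$ are non-zero. For each such $r$ the polynomial $g_r$ vanishes at $1$ to order exactly $j<i$, and so has at least $W(j)$ non-zero coefficients. Different values of $r$ contribute different monomials to $g$, which gives the result.
\end{proof}

\subsection{Cyclotomic integers}

A small cyclotomic integer is represented by a polynomial with few terms, and Lemma \ref{lem_mcj} then restricts its valuation.

\begin{prop}\label{prop_cyc}
Let $x$ be a non-zero algebraic integer in $\Qab$. Then
$$w(v(x))\le\frac{2(p-1)}{p}\,\mathcal{M}(x).$$
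\end{prop}

\begin{proof}
Choose $m$ prime to $p$ and $n\ge1$ with $x\in R[\zeta]$, where $R=\Z[\zeta_m]$ and $\zeta$ has order $p^n$. Write
$$x=\sum_{u=0}^{p^n-1}c_u\zeta^u,\qquad c_u\in R.$$
Divide the indices $u$ into \emph{blocks} according to their class modulo $p^{n-1}$. Each block has $p$ elements, and the sum of $\zeta^u$ over a block is zero. We may therefore subtract a constant from the coefficients in each block, and we do so to make $0$ a most frequent value in every block. Let $s_B$ be the number of non-zero coefficients in the block $B$, and put $s=\sum_Bs_B$.

We first bound $s$, following Cassels \cite{Cas69}. The average of $\xi^{u-u'}$ over the primitive $p^n$-th roots of unity $\xi$ is $1$ if $u=u'$. It is $-1/(p-1)$ if $u\ne u'$ lie in the same block, and it is $0$ otherwise. The fields $\Q(\zeta_m)$ and $\Q(\zeta)$ are linearly disjoint, so we may average over their embeddings separately. This gives
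$$\mathcal{M}(x)=\frac1{p-1}\sum_B\ \sum_{\substack{u,u'\in B\\ u<u'}}\mathcal{M}(c_u-c_{u'}).$$
No value occurs more than $p-s_B$ times in $B$. Each coefficient in $B$ thus differs from at least $s_B$ others, and at least $ps_B/2$ of the differences are non-zero. Each of these contributes at least $1$, so
\begin{equation}\label{eq_s}
s\le\frac{2(p-1)}{p}\,\mathcal{M}(x).
\end{equation}

We now compute $v(x)$. Since $p$ is unramified in $R$, the number $e=\min_uv(c_u)$ is an integer. Put $G(t)=p^{-e}\sum_uc_ut^u$, and let $g\in\overline{\F}_p[t]$ be its reduction. Then $g$ is non-zero and has at most $s$ non-zero coefficients.

The $p^n$-th cyclotomic polynomial reduces to $(t-1)^{\varphi(p^n)}$, and its multiples of degree less than $p^n$ have constant coefficients on each block. Since $g\neq0$ has a zero coefficient in every block, it is not such a multiple. Its order of vanishing $i$ at $t=1$ therefore satisfies $i<\varphi(p^n)$.

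Expand $G$ in powers of $t-1$. All coefficients have non-negative valuation, those of index less than $i$ have valuation at least $1$, and that of index $i$ is a unit. As $v(\zeta-1)=1/\varphi(p^n)$, we obtain $v(x)=e+i/\varphi(p^n)$. Lemma \ref{lem_mcj} gives $w(v(x))=W(i)\le s$, and we conclude by \eqref{eq_s}.
\end{proof}

\subsection{A lower bound for the degree}

To treat a general algebraic integer, we need a symmetric function of its conjugates which is small at the infinite places and whose valuation is known exactly. The trace will do if one conjugate has smaller valuation than all the others. In general there may be cancellation, which we handle as follows.

\begin{thm}\label{thm_degree}
Let $\alpha$ be a non-zero algebraic integer, with conjugates $\alpha_1,\dots,\alpha_D$ over $\Qab$. Let $\lambda$ be the least of the $v(\alpha_j)$, and suppose that it is attained $m$ times. Then there are a power $Q'\ge1$ of $p$ and a positive multiple $c\le m$ of $Q'$ such that $c\lambda\in\mathcal{V}$ and
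$$w(c\lambda)\le\frac{2(p-1)}{p}\binom{D}{Q'}^2\|\alpha\|^{2c}.$$
\end{thm}

\begin{proof}
Assume $v(\alpha_1)=\lambda$. Let $u_1,\dots,u_r\in\overline{\F}_p^\times$ be the distinct non-zero reductions of the elements $\alpha_j/\alpha_1$, and let $m_1,\dots,m_r$ be their multiplicities. Thus $\sum_lm_l=m$. Let $Q'$ be the largest power of $p$ dividing every $m_l$, so that $Q'r\le m$.

For $b\ge1$ let $x_b$ be the $Q'$-th elementary symmetric function of $\alpha_1^b,\dots,\alpha_D^b$. It is an algebraic integer in $\Qab$, and
$$\|x_b\|\le\binom{D}{Q'}\|\alpha\|^{bQ'}.$$
The quotient $x_b/\alpha_1^{bQ'}$ is the coefficient of $X^{Q'}$ in $\prod_j\big(1+(\alpha_j/\alpha_1)^bX\big)$. This product reduces to
$$\prod_{l=1}^r(1+u_l^bX)^{m_l}=\prod_{l=1}^r\big(1+u_l^{bQ'}X^{Q'}\big)^{m_l/Q'},$$
so $x_b/\alpha_1^{bQ'}$ reduces to $\sum_l(m_l/Q')\,(u_l^{Q'})^b$.

The elements $u_l^{Q'}$ are distinct and non-zero, and some $m_l/Q'$ is prime to $p$. By Vandermonde's determinant the sum is non-zero for some $b$ with $1\le b\le r$. Put $c=bQ'\le m$. Then $v(x_b)=c\lambda$, and we apply Proposition \ref{prop_cyc} to $x_b$.
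\end{proof}

\begin{rmk}\label{rmk_examples}
Two examples show what can be expected here. Let $\zeta$ have order $p^n$.

For $q\ge4$, the roots of $X^2-(\zeta+\zeta^{-1}-2)X+q$ are Weil $q$-numbers of degree at most $2$ over $\Qab$. For large $n$ one of them has valuation $2/\varphi(p^n)$. A bound on the degree therefore does not confine the valuations to a finite set.

The dependence on $m$ is also necessary. For $0\le i<\varphi(p^n)$ with digits $i_j$, take an $n$-th root of $\prod_j(1-\zeta^{p^j})^{i_j}$. These numbers have degree at most $n$ over $\Qab$, and their conjugates are bounded by $2^{p-1}$. Nevertheless they have $\varphi(p^n)$ different valuations. \lozengeend
\end{rmk}

\section{Counting irreducible factors}\label{sec_count}

\subsection{Integers of small weight}

For $m\ge1$ and $Y>0$, let $\Psi_m(Y)$ be the number of integers $0\le i<p^m$ with $W(i)\le Y$. For $\sigma>0$ put $h(\sigma)=\sum_{k=1}^pk^{-\sigma}$. Then $h(1)=H_p$, and $h(\sigma)\to1$ as $\sigma\to\infty$.

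\begin{lem}\label{lem_psi}
We have the following bounds:
\begin{enumerate}[i)]
\item $\Psi_m(Y)\le Y H_p^{\,m-1}$,
\item $\Psi_m(Y)\le Y^\sigma h(\sigma)^m$ for every $\sigma>0$,
\item $\Psi_m(Y)\le(pm)^{\log_2Y}$ if $Y\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Summing over each digit separately gives $\sum_{i<p^m}W(i)^{-\sigma}=h(\sigma)^m$, which implies (ii).

For (i), write $i=pi'+i_0$ with $0\le i_0<p$. Given $i'$, there are at most $Y/W(i')$ choices of $i_0$. Now sum over $i'<p^{m-1}$.

For (iii), an integer with $W(i)\le Y$ has at most $\lfloor\log_2Y\rfloor$ non-zero digits. It is therefore a sum of $\lfloor\log_2Y\rfloor$ elements of the set $\{ep^j:0\le e<p,\ 0\le j<m\}$, which has at most $pm$ elements.
\end{proof}

\subsection{Polynomials with slopes of bounded multiplicity}

We isolate the properties of $P_\chi$ that we will use.

\begin{ass}\label{ass_P}
Let $n$, $A$ and $M$ be positive integers and let $H\ge1$. We assume that $P\in\Z[\zeta_{p^n}][X]$ is monic and satisfies the following:
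\begin{itemize}
\item every root $\alpha$ is non-zero and has $\|\alpha\|\le H$,
\item every root has $v(\alpha)<A$,
\item no valuation is shared by more than $M$ roots, counted with multiplicity.
\end{itemize}
\end{ass}

Write $N_P(D)$ for the number of irreducible factors of $P$ over $\Qab$ of degree at most $D$. Factors are always counted with multiplicity.

\begin{prop}\label{prop_count}
Suppose that $P$ satisfies Assumption \ref{ass_P}, and let $Q=p^\kappa$ be the largest power of $p$ not exceeding $M$. Then for $D\ge1$,
$$N_P(D)\le AM^3\,\Psi_{n+\kappa}\big(2D^{2Q}H^{2M}\big).$$
\end{prop}

\begin{proof}
Put $Y=2D^{2Q}H^{2M}$. Take an irreducible factor of degree at most $D$, and let $\lambda$ be the least valuation of its roots. In Theorem \ref{thm_degree} we have $m\le M$, and hence $Q'\le Q$. There is therefore an integer $c$ with $1\le c\le M$ such that $c\lambda\in\mathcal{V}$ and $w(c\lambda)\le Y$.

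Let $m'\le M$ be the number of roots of $P$ of valuation $\lambda$. The vertices of the Newton polygon of $P$ have ordinates in $\varphi(p^n)^{-1}\Z$, so $m'\lambda\in\varphi(p^n)^{-1}\Z$. Consequently
$$\varphi(p^n)\,c\lambda\in\Z[\tfrac1p]\cap\tfrac1{m'}\Z\subset\tfrac1Q\Z .$$
Since $0\le c\lambda<AM$, we can write $c\lambda=e+i/\varphi(p^{n+\kappa})$ with integers $0\le e<AM$ and $0\le i<\varphi(p^{n+\kappa})$. Here $W(i)=w(c\lambda)\le Y$.

The triple $(c,e,i)$ determines $\lambda$, so there are at most $AM^2\Psi_{n+\kappa}(Y)$ possible values of $\lambda$. Each of them is the valuation of a root of at most $M$ factors.
\end{proof}

\section{Artin--Schreier--Witt towers}\label{sec_asw}

\subsection{The $L$-functions and their slopes}

Let $q=p^a$, and let $f=\sum_{i=0}^da_ix^i\in\F_q[x]$ have degree $d\ge1$ prime to $p$. We use square brackets for Teichm\"uller representatives. Let $C_n$ be the smooth projective curve defined by the equation
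$$F(y)-y=\sum_{i=0}^d[a_ix^i]$$
in Witt vectors of length $n$, where $F$ is the $p$-power Frobenius. These curves form a $\Z_p$-tower over $\mathbb{P}^1$, totally ramified at $\infty$ and unramified elsewhere.

For a character $\chi:\Z_p\to\overline{\Q}^\times$ of order $p^n$ with $n\geq 1$, put
$$S_k(\chi)=\sum_{x\in\F_{q^k}}\chi\Big(\Tr_{\Q_{q^k}/\Q_p}\sum_i[a_ix^i]\Big),\qquad L(\chi,s)=\exp\sum_{k\ge1}S_k(\chi)\frac{s^k}{k}.$$
Then $L(\chi,s)$ is a polynomial over $\Z[\zeta_{p^n}]$ of degree $dp^{n-1}-1$; see \cite{LW07} and \cite{DWX16}. By Weil's theorem its reciprocal zeros are Weil $q$-numbers, that is, algebraic integers all of whose complex conjugates have absolute value $q^{1/2}$. We set
$$P_\chi(X)=X^{dp^{n-1}-1}L(\chi,X^{-1}).$$
The characteristic polynomial of Frobenius on $\Jac(C_n)$ is the product of the $P_\chi$ over the non-trivial characters of order dividing $p^n$.

Omitting the term $x=0$ from the sums gives $L^*(\chi,s)=(1-\omega_\chi s)L(\chi,s)$, where $\omega_\chi$ is a root of unity. The input we need from $p$-adic analysis is the $T$-adic Hodge bound.

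\begin{thm}[Liu--Wan \cite{LW09}; see also {\cite[\S\S2--3]{DWX16}}]\label{thm_lw}
There are power series $b_k\in\Z_p[[T]]$, with $b_0=1$ and
$$\ord_Tb_k\ge\mu_k:=\frac{a(p-1)k(k-1)}{2d},$$
such that for every non-trivial character $\chi$ of finite order,
$$\sum_{k\ge0}b_k\big(\chi(1)-1\big)s^k=\prod_{j\ge0}L^*(\chi,q^js).$$
\end{thm}

The following consequence is due to Davis--Wan--Xiao, and its second part to Liu--Wan. We recall the argument in order to have the exact form that we use. From now on $M=\max(1,d-1)$.

\begin{prop}\label{prop_slopes}
Let $\chi$ have order $p^n$.
\begin{enumerate}[i)]
\item The roots of $P_\chi$ have valuation less than $a$, and no valuation is shared by more than $M$ of them.
\item If $d\mid p-1$, their valuations are $aj/(dp^{n-1})$ for $0<j<dp^{n-1}$, each occurring once.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu_1\le\nu_2\le\cdots$ be the valuations of the reciprocal zeros of $\prod_jL^*(\chi,q^js)$. The sequence $\mu_k$ is strictly convex and $v(\chi(1)-1)=1/\varphi(p^n)$. Theorem \ref{thm_lw} therefore gives
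\begin{equation}\label{eq_hodge}
\nu_1+\dots+\nu_k\ge\mu_k/\varphi(p^n).
\end{equation}
Suppose that equality holds for some $k\ge1$. Comparing with \eqref{eq_hodge} at $k-1$ and $k+1$, we find
\begin{equation}\label{eq_vertex}
\nu_k\le\frac{a(k-1)}{dp^{n-1}}<\frac{ak}{dp^{n-1}}\le\nu_{k+1}.
\end{equation}
The Newton polygon then has a vertex at $k$, so $b_k(\chi(1)-1)$ has valuation exactly $\mu_k/\varphi(p^n)$. This forces $\mu_k\in\Z$ and $b_k\in T^{\mu_k}\Z_p[[T]]^\times$. It follows that equality in \eqref{eq_hodge} at $k$ for one character implies equality at $k$ for every character.

Take $\chi$ of order $p$. The product of the roots of $P_\chi$ lies in $\Z[\zeta_p]$, and its product with its complex conjugate is $q^{d-1}$. There is only one prime above $p$ in this ring, so its valuation is $a(d-1)/2$. The $ld$ reciprocal zeros of $\prod_{j<l}L^*(\chi,q^js)$ thus have total valuation
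$$\frac{al(d-1)}2+\frac{adl(l-1)}2=\frac{\mu_{ld}}{p-1}.$$
Including the reciprocal zero $q^l\omega_\chi$ raises the total to $\mu_{ld+1}/(p-1)$. Hence \eqref{eq_hodge} is an equality whenever $k\equiv0$ or $1\bmod d$, for this character and so for all characters.

By \eqref{eq_vertex}, no value is repeated more than $M$ times among the $\nu_k$. Taking $k=dp^{n-1}$ in \eqref{eq_vertex} shows that $\nu_1,\dots,\nu_k<a$. The reciprocal zeros of the factors with $j\ge1$ have valuation at least $a$, and $L^*(\chi,s)$ has degree $k$. So $\nu_1,\dots,\nu_k$ are exactly the valuations belonging to $L^*(\chi,s)$, which proves (i).

If $d\mid p-1$ and $\chi$ has order $p$, it is classical that the roots of $P_\chi$ have valuations $aj/d$ for $0<j<d$; see \cite{Spe86} or \cite{Wan93}. Then \eqref{eq_hodge} is an equality for every $k$. The same holds for all characters, so $\nu_k=a(k-1)/(dp^{n-1})$. Removing $\omega_\chi$ gives (ii).
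\end{proof}

\subsection{A power saving for the number of factors}

We can now prove the main theorem. Recall that $Q=p^\kappa$ is the largest power of $p$ not exceeding $M$, and that $\delta$ is defined in \eqref{eq_delta}.

\begin{thm}\label{thm_main}
Let $\chi$ have order $p^n$. The following statements hold, with implied constants depending only on $q$ and $d$ unless indicated.
\begin{enumerate}[i)]
\item For $D\ge1$ we have $N_{P_\chi}(D)=O\big(D^{2Q}H_p^{\,n}\big)$.
\item The polynomial $P_\chi$ has $O\big(p^{(1-\delta)n}\big)$ irreducible factors over $\Qab$.
\item For $0<\eta\le1$, it has $O\big(\eta^{1+2Q}p^n\big)$ roots of degree at most $\eta p^{\delta n}$ over $\Qab$.
\item For every $\varepsilon>0$ there is $c>0$, depending only on $p$, $d$ and $\varepsilon$, such that it has $O_\varepsilon(p^{\varepsilon n})$ roots of degree at most $p^{cn}$ over $\Qab$.
\item For fixed $D$, the number of its roots of degree at most $D$ over $\Qab$ is bounded by a polynomial in $n$.
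\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop_slopes}, the polynomial $P_\chi$ satisfies Assumption \ref{ass_P} with $A=a$ and $H=q^{1/2}$. Proposition \ref{prop_count} gives
\begin{equation}\label{eq_main}
N_{P_\chi}(D)\le aM^3\,\Psi_{n+\kappa}\big(2q^MD^{2Q}\big).
\end{equation}
Part (i) follows from Lemma \ref{lem_psi}(i).

There are at most $dp^{n-1}/D$ factors of degree greater than $D$. The definition of $\delta$ says that $H_p=p^{1-(1+2Q)\delta}$. Taking $D=p^{\delta n}$, both this count and the bound in (i) are $O(p^{(1-\delta)n})$. This proves (ii).

The number of roots of degree at most $D$ is at most $D\,N_{P_\chi}(D)$, and it is zero if $D<1$. Taking $D=\eta p^{\delta n}$ in (i) gives (iii).

For (iv), choose $\sigma$ with $h(\sigma)\le p^{\varepsilon/2}$, and then $c>0$ with $c(1+2Q\sigma)\le\varepsilon/2$. For $D=p^{cn}$, Lemma \ref{lem_psi}(ii) and \eqref{eq_main} give
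$$D\,N_{P_\chi}(D)=O_\varepsilon\big(D^{1+2Q\sigma}h(\sigma)^n\big)=O_\varepsilon(p^{\varepsilon n}).$$
Finally, (v) follows from \eqref{eq_main} and Lemma \ref{lem_psi}(iii).
\end{proof}

\begin{rmk}
Apart from Weil's theorem, the proof uses only that the $L$-functions have degree $O(p^n)$ and that their slopes have bounded multiplicity. The theorem therefore holds for any $\Z_p$-tower of curves over $\F_q$ with these two properties. One takes $A=a+1$, and $M$ is the bound on the multiplicities. \lozengeend
\end{rmk}

\subsection{Uniformity in the characteristic}

When $n$ is small and $p$ is large, the factor $q^M$ in \eqref{eq_main} can outweigh the saving. If $q=p\equiv1\bmod d$ we can recover this factor, because every slope then has a large digit.

\begin{thm}\label{thm_uniform}
Suppose that $q=p\equiv1\bmod d$, and let $\chi$ have order $p^n$ with $n\ge2$. Put $B=2d^2n^2H_p^{\,n-2}$. Then $N_{P_\chi}(D)\le BD^2$ for every $D>0$, and $P_\chi$ has at most
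$$2B^{1/3}\big(dp^{n-1}\big)^{2/3}$$
irreducible factors over $\Qab$.
\end{thm}

\begin{proof}
Put $\ell=(p-1)/d$. By Proposition \ref{prop_slopes}(ii) the roots of $P_\chi$ have distinct valuations $i/\varphi(p^n)$, where $i$ runs over the multiples of $\ell$ with $0<i<\varphi(p^n)$. Attach to each irreducible factor the integer $i$ corresponding to its root of least valuation. Different factors receive different integers. If the factor has degree at most $D$, then Theorem \ref{thm_degree} with $m=1$ and $\|\alpha\|^2=p$ gives
$$W(i)\le2(p-1)D^2 .$$

Write $i$ with $n$ digits in base $p$. As $p\equiv1\bmod\ell$, the sum of the digits is a positive multiple of $\ell$, so some digit is at least $\ell/n$. Deleting one such digit leaves an integer $i'<p^{n-1}$ with
$$W(i')\le\frac n\ell\,W(i)\le2dnD^2 .$$
There are $n$ possible positions for the deleted digit. Given its position and $i'$, the digit is determined modulo $\ell$ and lies between $1$ and $p-1$, which leaves $d$ possibilities. By Lemma \ref{lem_psi}(i),
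$$N_{P_\chi}(D)\le nd\,\Psi_{n-1}(2dnD^2)\le BD^2 .$$
The total number of factors is therefore at most $BD^2+dp^{n-1}/D$, and we take $D=(dp^{n-1}/B)^{1/3}$.
\end{proof}

For $n=2$ we have $B=8d^2$, which gives the statement in the introduction.

\begin{rmk}\label{rmk_limit}
The argument only sees the least slope of each factor. Suppose that $P_\chi$ had $r$ factors of equal degree $D$, and that its first $r$ slopes belonged to different factors. In the setting of Theorem \ref{thm_uniform} these slopes have weight at most $r\ell+1$, because $W(i)\le i+1$. Theorem \ref{thm_degree} then gives no contradiction once $D^2\ge r$. Improving the exponent $2/3$ would therefore require further input. \lozengeend
\end{rmk}

\section{Simple factors of the Jacobians}\label{sec_jac}

The genus $g_n$ of $C_n$ satisfies
$$2g_n=\sum_{m=1}^n\varphi(p^m)\big(dp^{m-1}-1\big),$$
so it is comparable to $p^{2n}$ for $n\ge2$.

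We use two standard facts about abelian varieties over a finite field with $q'$ elements. First, by Tate's theorem \cite{Tat66}, the Frobenius eigenvalues of a simple abelian variety form a single Galois orbit over $\Q$, and this orbit determines its isogeny class. Second, call $v(\beta)/v(q')$ the \emph{normalised slope} of a Frobenius eigenvalue $\beta$. By the Dieudonn\'e--Manin classification \cite{Man63}, the multiplicity of a normalised slope is divisible by its denominator.

\begin{thm}\label{thm_jac}
The following statements hold, with implied constants depending only on $q$ and $d$.
\begin{enumerate}[i)]
\item Over $\F_q$, and also over $\overline{\F}_q$, the Jacobian of $C_n$ has $O\big(p^{(1-\delta)n}\big)$ isogeny classes of simple factors.
\item For $Z\ge1$, the simple factors of $\Jac(C_n)$ over $\overline{\F}_q$ of dimension at most $Z$, counted with multiplicity, have total dimension $O\big(Z^{1/2}p^{(3-\delta)n/2}\big)$.
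\item For large $n$, there is a simple factor over $\overline{\F}_q$ of dimension $\gg p^{(1+\delta)n}$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $N$ such that all simple factors of $\Jac(C_n)$ over $\F_{q^N}$ are absolutely simple. For a Frobenius eigenvalue $\alpha$ over $\F_q$, let $B_\alpha$ be the simple factor over $\F_{q^N}$ having $\alpha^N$ as an eigenvalue. Its isogeny class depends only on the Galois orbit of $\alpha$.

The characters of a given order are Galois conjugate. Hence, if we choose one character $\chi_m$ of order $p^m$ for each $1\le m\le n$, every eigenvalue is conjugate to a root of some $P_{\chi_m}$. By Theorem \ref{thm_main}(ii), the number of Galois orbits of eigenvalues is $O\big(\sum_{m\le n}p^{(1-\delta)m}\big)$. This proves (i).

For (ii), let $\chi$ have order $p^m$ with $1\le m\le n$. We count the roots $\alpha$ of $P_\chi$ with $\dim B_\alpha\le Z$. Fix $Y\ge1$, and divide the roots into two classes according to the denominator of their normalised slope $v(\alpha)/a\in[0,1)$.

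Suppose first that the denominator is at most $Y$. Put $c_0=a(p-1)M!$. By Proposition \ref{prop_slopes}(i) and the Newton polygon of $P_\chi$, the denominator divides $c_0p^{m-1}$. It therefore divides $c_0p^J$, where $p^J$ is the largest power of $p$ not exceeding $Y$. There are at most $c_0Y$ such normalised slopes, and so at most $Mc_0Y$ roots in the first class.

Now take an irreducible factor of $P_\chi$ over $\Qab$ whose roots satisfy $\dim B_\alpha\le Z$. The normalised slopes of its roots all occur in the same abelian variety $B_\alpha$. The sum of the denominators of the distinct normalised slopes of $B_\alpha$ is at most $2Z$. Thus the factor has at most $2MZ/Y$ roots with denominator greater than $Y$. By Theorem \ref{thm_main}(ii), the second class contains $O\big(Zp^{(1-\delta)m}/Y\big)$ roots with $\dim B_\alpha\le Z$.

Taking $Y=Z^{1/2}p^{(1-\delta)m/2}$, we find that $P_\chi$ has $O\big(Z^{1/2}p^{(1-\delta)m/2}\big)$ roots with $\dim B_\alpha\le Z$. The total dimension in (ii) is half the number of such roots, summed over all non-trivial $\chi$ of order dividing $p^n$. It is therefore
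$$O\Big(Z^{1/2}\sum_{m=1}^np^m\,p^{(1-\delta)m/2}\Big)=O\big(Z^{1/2}p^{(3-\delta)n/2}\big).$$

For (iii), take $Z$ in (ii) to be the largest dimension of a simple factor. Then $p^{2n}\ll g_n\ll Z^{1/2}p^{(3-\delta)n/2}$, and so $Z\gg p^{(1+\delta)n}$.
\end{proof}

\begin{rmk}
Part (ii) shows that large factors are typical. If $Z_n=o\big(g_n^{(1+\delta)/2}\big)$, then the absolutely simple factors of dimension at most $Z_n$ make up a proportion of $\Jac(C_n)$ which tends to zero. \lozengeend
\end{rmk}

\end{document}
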